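\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bLam}{\mathbf{\Lambda}}
\newcommand{\ba}{\boldsymbol{a}}
\DeclareMathOperator{\Aug}{Aug}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Span}{Span}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Augmentations, commuting matrices, and Alexander polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diogo and Ekholm recovered the Alexander polynomial of a knot from the first order behavior of its augmentation variety along a line, by counting holomorphic annuli. We give a short proof of their theorem that starts from the braid formula for knot contact homology. The augmentation equations make two matrices commute, a 2-form built from their eigenvalues vanishes, and along the line one of the two is the Burau matrix.
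\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K\subset\R^3$ be an oriented knot, with Alexander polynomial $\Delta_K(\mu)$. Diogo and Ekholm \cite{DE} expressed $\Delta_K$ through the augmentation variety of $K$. We reprove their formula, for every knot, by a calculation with matrices. The local structure theorem needed to state the formula is reproved as well.

We begin with notation. The Chekanov--Eliashberg dg-algebra $\A_K$ of the unit conormal $\Lambda_K\subset ST^*\R^3$ is generated by Reeb chords, all of non-negative degree, over $\C[\lambda^{\pm1},\mu^{\pm1},Q^{\pm1}]$. Here $\lambda=e^x$, $\mu=e^p$ and $Q=e^t$ correspond to the Seifert longitude, the meridian and the fiber sphere. If $\ba$ lists the chords of degree $0$, then the augmentations $\A_K\to\C$ form the \emph{full augmentation variety} $\tilde V_K\subset(\C^*)^3\times\C^{\ba}$. Write $\pi$ for the projection to $(\C^*)^3$. The top-dimensional components of the Zariski closure of $\pi(\tilde V_K)$ make up the \emph{augmentation variety} $V_K$. The conormal Lagrangian $L_K\subset T^*\R^3$ fills $\Lambda_K$, and it induces an augmentation $\epsilon_0$ with $\lambda=\mu=Q=1$.

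\begin{theorem}[{\cite[Theorem 1.1]{DE}}]\label{t:local}
Some neighborhood $\tilde V_K^0$ of $\epsilon_0$ in $\tilde V_K$ is a smooth complex surface, and $d\pi$ maps its tangent plane at $\epsilon_0$ isomorphically onto $\Span(\partial_x,\partial_p)$. At each point of $\tilde V_K^0$, linearized contact homology is $\C$ in degrees $1$ and $2$ and vanishes in all other degrees.
\end{theorem}

Thus $\tilde V_K^0$, which we shrink whenever convenient, is a graph $t=t(x,p)$, $\ba=\ba(x,p)$. In particular $\dim V_K\ge2$, so the ideal of $V_K$ has a single generator (possibly zero), the \emph{augmentation polynomial} $\Aug_K$. Choose a holomorphic family $y(x,p)$ of linearized cycles that generate the homology in degree $1$, and let
\[
F_K(e^x,e^p,e^t)=\partial\big(y(x,p)\big)\big|_{\ba=\ba(x,p)},
\]
where $\partial$ is the differential of $\A_K$. The following is the main theorem of \cite{DE}.

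\begin{theorem}[{\cite[Theorem 1.2]{DE}}]\label{t:main}
For every knot $K$,
\begin{equation}\label{eq:mainF}
\Delta_K(e^p)=(1-e^p)\exp\left(\int-\frac{\partial_tF_K}{\partial_xF_K}\bigg|_{x=t=0}dp\right).
\end{equation}
If $\partial_x\Aug_K|_{x=t=0}$ is not identically zero, then also
\begin{equation}\label{eq:mainAug}
\Delta_K(e^p)=(1-e^p)\exp\left(\int-\frac{\partial_t\Aug_K}{\partial_x\Aug_K}\bigg|_{x=t=0}dp\right).
\end{equation}
\end{theorem}

\begin{remark}
As in \cite{DE}, the integrals are antiderivatives with a suitable constant, taken for small $p\neq0$, and $\Delta_K(\mu)$ is understood up to a factor $\pm\mu^k$. Section \ref{ssec:choices} determines the exponent $k$.
\end{remark}

We deduce Theorem \ref{t:main} from an identity of 2-forms on $\tilde V_K^0$.

\begin{theorem}\label{t:form}
We have $t(0,p)=0$. There is a meromorphic function $\tau$ on $\tilde V^0_K$, holomorphic and non-zero at the points $(0,p)$ with $p\ne0$, such that
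\[
dx\wedge dp=dt\wedge d\log\tau\qquad\text{and}\qquad \tau(0,p)=\frac{\Delta_K(e^p)}{1-e^p}.
\]
\end{theorem}

The proof in \cite{DE}, the only earlier one known to us, writes $\Delta_K$ as a count of gradient loops and lines. It converts these into holomorphic annuli and strips, uses gluing theorems for annuli, and combines several cobordisms of moduli spaces. It also needs a path space model for linearized homology. None of these steps occurs below. Apart from standard foundations, we quote two results: the braid formula for $\A_K$ of Ekholm, Etnyre, Ng and Sullivan \cite{EENS1,EENS2}, and Burau's formula for $\Delta_K$. The former is proved with holomorphic disks, but it only lists generators and differentials. Holomorphic curves otherwise appear only in Lemma \ref{l:base}, where we locate $\epsilon_0$. For a reader who defines $\A_K$ combinatorially, the whole argument is elementary.

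Several ideas are borrowed. An identity of the shape $dx\wedge dp=dt\wedge ds$ is suggested in \cite{DE} on the basis of disk potentials. The use of $\partial^2=0$ to prove smoothness also comes from there. The augmentations in Lemma \ref{l:burau} are, up to conventions, the canonical ones of Ng \cite[Section 4]{Ng08}, who obtained $\Delta_K$ from their linearized homology. The moves in Section \ref{ssec:moves} are the familiar braid action on Stokes matrices, see \cite{Dub,Boa}. The cocycle $(g|h)$ in Section \ref{sec:form} is standard in the study of character and braid varieties, and we follow the notation of \cite{Mel,CGGS}. Extracting a symbol from two commuting matrices imitates Milnor \cite[\S8]{Mil}, and Proposition \ref{p:symbol} is analogous to the vanishing of the symbol $\{\lambda,\mu\}$ on the $A$-polynomial curve \cite{CCGLS}. Other recent applications of the braid formula are \cite{WZ,HS}.

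Section \ref{sec:braid} recalls the braid formula. In Section \ref{sec:local} we prove Theorem \ref{t:local}, and in Section \ref{sec:form} we construct $\tau$. Section \ref{sec:alex} evaluates $\tau$ and completes the proofs of Theorems \ref{t:form} and \ref{t:main}. Section \ref{sec:ex} checks the signs in two examples.

\section{Knot contact homology and braids}\label{sec:braid}

In this section we describe $\A_K$ in matrix form. Present $K$ as the closure of a braid word $\beta$ on $n$ strands, with exponent sum $w$. The permutation of $\beta$ is an $n$-cycle, so $m=(w-n+1)/2$ is an integer. Set
\[
\ell=\lambda\mu^wQ^{-m},\qquad \bLam=\diag(\ell,1,\dots,1).
\]
We write $E_{ij}$ for the matrix units and $J$ for the $n\times n$ matrix with all entries $1$.

\subsection{Moves on triangular matrices}\label{ssec:moves}
Arrange variables $a_{ij}$, $i\neq j$, into an upper and a lower unitriangular matrix,
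\[
P=I+\sum_{i<j}a_{ij}E_{ij},\qquad N=I+\sum_{i>j}a_{ij}E_{ij}.
\]
A \emph{move} replaces $(P,N)$ by another such pair $(LPR,LNR)$. We use three kinds.
\begin{itemize}
\item The move $\sigma_k$ has $L=Su$ and $R=vS$, where $S$ is the matrix of the transposition of $k$ and $k+1$, and
\[
u=I-a_{k+1,k}E_{k+1,k},\qquad v=I-a_{k,k+1}E_{k,k+1}.
\]
Note that $(Pv)_{k,k+1}=0$ and $(uN)_{k+1,k}=0$, which is why the new pair is again unitriangular. This move is the polynomial automorphism $\phi_{\sigma_k}$ of \cite{Ng14}.
\item The move $\sigma_k^{-1}$ undoes a move $\sigma_k$, using the inverse matrices.
\item The closing move has $L=\bLam$ and $R=\bLam^{-1}$.
\end{itemize}
Perform the moves given by the letters of $\beta$, from left to right, and then the closing move. Multiplying all the matrices $L$, and all the matrices $R$, we write the composite as
\[
(P,N)\mapsto(XPY,XNY).
\]
In the notation of \cite{Ng14}, $X=\bLam\Phi^L_\beta$ and $Y=\Phi^R_\beta\bLam^{-1}$. We have $\det X=\pm\ell$. When $\ell=1$ and all $a_{ij}$ vanish, $X=Y^{-1}$ is the matrix $\Pi$ of an $n$-cycle.

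\subsection{The dg-algebra}
Take further variables $b_{ij}$ for $i\ne j$, and $c_{ij},e_{ij}$ for all $i,j$. Let $\mathbf B_+$ and $\mathbf B_-$ be the strictly upper and strictly lower triangular matrices with entries $b_{ij}$, and put
\[
A=P-\mu N,\quad \hat A=QP-\mu N,\quad \mathbf B=\mathbf B_+-\mu\mathbf B_-,\quad\hat{\mathbf B}=Q\mathbf B_+-\mu\mathbf B_-,\quad \mathbf C=(c_{ij}),\quad\mathbf E=(e_{ij}).
\]

\begin{theorem}[{\cite{EENS1,EENS2}, in the conventions of \cite[Section 3]{Ng14}}]\label{t:EENS}
Up to stable tame isomorphism, $\A_K$ is generated by the $a_{ij}$ in degree $0$, the $b_{ij}$ and $c_{ij}$ in degree $1$, and the $e_{ij}$ in degree $2$, with
\[
\partial\mathbf B=A-XAY,\qquad \partial\mathbf C=\hat A-XA,\qquad\partial\mathbf E=\hat{\mathbf B}-X\mathbf B-\mathbf C+X\mathbf CY.
\]
The $a_{ij}$ are, up to units, the degree $0$ Reeb chords of $K$ braided closely around a fixed unknot.
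\end{theorem}

In \cite{Ng14}, $Q$ is called $U$, and there are additional generators $\mathbf D,\mathbf F$ with $\partial\mathbf F=\mathbf B-\mathbf D-\mathbf CY$, which we have canceled against each other. Augmentations and linearizations only see the values of $X$ and $Y$ at complex points, so we may let the $a_{ij}$ commute.

We also use the standard invariance statement: the dg-algebras of two generic representatives of $\Lambda_K$ are stable tame isomorphic over the coefficient ring, in a way that matches the augmentations induced by $L_K$, see \cite{EES,Ekh,Kar}. Points of $\tilde V_K$ are characters of $H_0(\A_K)$, so the pointed variety $(\tilde V_K,\epsilon_0)$ and the map $\pi$ do not depend on the representative.

\subsection{The conormal augmentation}
The next fact is also observed in \cite[Section 4.2]{DE}. We include the usual area argument.

\begin{lemma}\label{l:base}
In the model of Theorem \ref{t:EENS}, $\epsilon_0(a_{ij})=0$ for all $i\ne j$.
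\end{lemma}

\begin{proof}
Fix a solid torus $\nu$ around the unknot. The knot $K$ is braided within an arbitrarily small distance $\delta$ of its core, and $a_{ij}$ is a chord of action $O(\delta)$ between two different strands. The number $\epsilon_0(a_{ij})$ counts holomorphic disks with boundary on $L_K$ and one positive puncture at $a_{ij}$. The Liouville form vanishes on $L_K$, so by Stokes' theorem such a disk has Hofer energy $O(\delta)$.

Points lying over $\partial\nu$ are at a definite distance from $L_K$. By the monotonicity lemma (see \cite[Section 5]{BEHWZ}), a disk through such a point has energy bounded below independently of $\delta$. Hence, for small $\delta$, every disk projects into $\nu$, where it gives a homotopy with fixed endpoints from the chord to a path in $K$. But a path in $K$ from one strand to a different one winds a non-zero number of times around $\nu$. So there are no disks.
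\end{proof}

\section{Linearized homology near the conormal augmentation}\label{sec:local}

In this section we prove Theorem \ref{t:local} and show that $F_K$ is a defining function for $V_K^0=\pi(\tilde V_K^0)$. We work with any representative of $\Lambda_K$ whose chords have non-negative degrees.

Let $C^k$ be dual to the span of the chords of degree $k$. The differentials of the chords of degree $1$ are the components of a map $f\colon(\C^*)^3\times C^0\to C^1$, and $\tilde V_K=f^{-1}(0)$. Every word in the differential of a chord of degree $2$ contains exactly one chord of degree $1$. These differentials therefore give linear maps $r_z\colon C^1\to C^2$, holomorphic in $z\in(\C^*)^3\times C^0$, and $\partial^2=0$ implies
\begin{equation}\label{eq:rf}
r_z\big(f(z)\big)=0.
\end{equation}
At $\epsilon\in\tilde V_K$ we obtain a complex
\begin{equation}\label{eq:complex}
\C^3\oplus C^0\xrightarrow{\ d_\epsilon f\ }C^1\xrightarrow{\ r_\epsilon\ }C^2\longrightarrow\cdots,
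\end{equation}
with cohomology $\hat H^*_\epsilon$. Omitting $\C^3=\Span(\partial_x,\partial_p,\partial_t)$ leaves the dual of the $\epsilon$-linearized complex, with cohomology $H^*_\epsilon$. A tame isomorphism changes \eqref{eq:complex} by an isomorphism compatible with $d\pi$, and a stabilization adds an acyclic summand. So the following can be checked in the braid model.

\begin{lemma}\label{l:linear}
The map $d\pi$ sends $\hat H^0_{\epsilon_0}$ isomorphically onto $\Span(\partial_x,\partial_p)$. Moreover $\hat H^2_{\epsilon_0}\cong\C$, and $\hat H^k_{\epsilon_0}=0$ for $k\ne0,2$.
\end{lemma}

\begin{proof}
At $\epsilon_0$ we have $A=\hat A=0$ and $X=Y^{-1}=\Pi$. A tangent vector is a triple $(\dot x,\dot t,\dot A)$, where $\dot A$ is a matrix whose diagonal entries all equal $-\dot p$. An element of $C^1$ is a pair of matrices $(B,C)$, where $B$ has zero diagonal. By Theorem \ref{t:EENS},
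\[
df(\dot x,\dot t,\dot A)=\big(\dot A-\Pi\dot A\Pi^{-1},\ \dot tI+(I-\Pi)\dot A\big),\qquad r(B,C)=(I-\Pi)B-C+\Pi C\Pi^{-1}.
\]
Suppose that $\dot tI+(I-\Pi)\dot A=0$. Adding up all entries gives $\dot t=0$. Then each column of $\dot A$ is constant, so $\dot A=-\dot pJ$. All the vectors $(\dot x,0,-\dot pJ)$ lie in $\ker df$, which proves the first claim.

For the cokernel of $r$, relabel the indices modulo $n$ so that $\Pi E_{ij}=E_{i+1,j}$. The terms in $C$ identify $E_{ij}$ with $E_{i+1,j+1}$, leaving $n$ classes $[k]$ indexed by $k=i-j$. The terms in $B$ impose $[k]=[k+1]$ for $k\neq0$. Hence $\hat H^2_{\epsilon_0}\cong\C$. The complex stops in degree $2$, and its Euler characteristic is
\[
(n^2-n+3)-(2n^2-n)+n^2=3,
\]
so $\hat H^1_{\epsilon_0}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:local}]
Write $C^1=Z\oplus Z'$ with $Z=\ker r_{\epsilon_0}=\im d_{\epsilon_0}f$, and correspondingly $f=(f_Z,f_{Z'})$. Then $f_Z$ is a submersion at $\epsilon_0$. Near $\epsilon_0$, the set $W=\{f_Z=0\}$ is thus a smooth surface with tangent plane $\hat H^0_{\epsilon_0}$. For $z$ near $\epsilon_0$ the map $r_z$ is injective on $Z'$, so \eqref{eq:rf} forces $f_{Z'}=0$ on $W$. Hence $\tilde V_K=W$ near $\epsilon_0$, and the first assertion follows from Lemma \ref{l:linear}.

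Let $\epsilon\in W$ be close to $\epsilon_0$. By semicontinuity, $\hat H^k_\epsilon=0$ for $k\neq0,2$ and $\dim\hat H^0_\epsilon\le2$. Therefore $\hat H^0_\epsilon=T_\epsilon W$, and the Euler characteristic gives $\hat H^2_\epsilon\cong\C$. The plane $T_\epsilon W$ is complementary to $\C\partial_t\oplus C^0$, so $d_\epsilon f$ maps $\C\partial_t\oplus C^0$ isomorphically onto $\ker r_\epsilon$. This shows that $H^0_\epsilon=0$ and that $H^1_\epsilon\cong\C$ is generated by $\partial_tf$. In degrees $k\ge2$ we have $H^k_\epsilon=\hat H^k_\epsilon$.
\end{proof}

The linearized differentials thus have constant rank on $\tilde V_K^0$, so holomorphic families $y(x,p)$ exist.

\begin{lemma}\label{l:F}
On $V_K^0$ we have $F_K=0$, $\partial_tF_K\neq0$ and $\Aug_K=0$.
\end{lemma}

\begin{proof}
By definition $F_K=\langle y(x,p),f(e^x,e^p,e^t,\ba(x,p))\rangle$, which vanishes at $t=t(x,p)$. There $\partial_tF_K=\langle y,\partial_tf\rangle$ pairs a generator of linearized homology with a generator of its dual $H^1_\epsilon$, so it is non-zero.

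The connected surface $V_K^0$ lies in one irreducible component of the Zariski closure of $\pi(\tilde V_K)$. That component is either a top-dimensional surface or all of $(\C^*)^3$. In both cases $V_K^0\subset V_K$.
\end{proof}

\section{A two-form on the augmentation variety}\label{sec:form}

In this section we construct the function $\tau$. We use the braid model and regard all matrix entries as elements of the ring $\mathcal O$ of germs at $\epsilon_0$ of holomorphic functions on $\tilde V_K^0$.

\subsection{Two commuting matrices}
We have $\partial\mathbf B=(P-XPY)-\mu(N-XNY)$. The first bracket is strictly upper triangular and the second is strictly lower triangular. So on $\tilde V_K^0$,
\begin{equation}\label{eq:fixed}
XPY=P,\qquad XNY=N.
\end{equation}
It follows that $X$ commutes with $T=NP^{-1}$. Multiplying $\hat A=XA$ by $P^{-1}$ on the right and rearranging gives
\[
(I-X)(I-\mu T)=(1-Q)I.
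\]
At $\epsilon_0$ the eigenvalues of $X=\Pi$ are the $n$ distinct $n$th roots of unity. Hence $X$ is diagonalizable over $\mathcal O$, and the same basis diagonalizes $T$. Let $\xi_k$ and $\zeta_k$ be the corresponding eigenvalues of $X$ and of $\mu T$, numbered so that $\xi_1(\epsilon_0)=1$. Then $\xi_k\neq1$ for $k\ge2$, and
\begin{equation}\label{eq:eigen}
(1-\xi_k)(1-\zeta_k)=1-Q,\qquad\prod_k\xi_k=\pm\ell,\qquad\prod_k\zeta_k=\mu^n.
\end{equation}

\subsection{Lifting the moves}
For $g,h\in GL_n(\mathcal O)$, define the 2-form
\[
(g|h)=\tr\big(g^{-1}dg\wedge dh\,h^{-1}\big).
\]
It satisfies $(g|h)+(gh|h')=(g|hh')+(h|h')$, since both sides equal
\[
(g|h)+(h|h')+\tr\big(g^{-1}dg\wedge h\,dh'\,h'^{-1}h^{-1}\big).
\]
So the pairs $(g,\omega)$, with $\omega$ a germ of a 2-form, make up a central extension of $GL_n(\mathcal O)$ under the product
\[
(g,\omega)(h,\eta)=\big(gh,\ \omega+\eta+(g|h)\big).
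\]
Write $[g]=(g,0)$, so that $[g][h]=[gh]$ exactly when $(g|h)=0$. This holds if $g$ or $h$ is constant. It also holds if $g$ and $h$ are both upper triangular, or both lower triangular, and one of them is unitriangular.

\begin{lemma}\label{l:lift}
If a move with matrices $L,R$ takes $(P,N)$ to $(P',N')$, then conjugation by any lift of $L$ takes $[N][P]^{-1}$ to $[N'][P']^{-1}$.
\end{lemma}

\begin{proof}
The extension is central, so the choice of lift does not matter. Consider the move $\sigma_k$. By triangularity, $(P|v)=(u|N)=0$. For an upper unitriangular matrix $g$, the $(k,k+1)$ entry of $dg\,g^{-1}$ is $dg_{k,k+1}$, and there is a similar statement for lower unitriangular matrices. Therefore
\[
(u|Pv)=-da_{k+1,k}\wedge d(Pv)_{k,k+1}=0,\qquad (uN|v)=-d(uN)_{k+1,k}\wedge da_{k,k+1}=0.
\]
Since $S$ is constant, we get
\[
[P']=[S][u][P][v][S],\qquad[N']=[S][u][N][v][S],
\]
and the claim follows. Reading it backwards covers $\sigma_k^{-1}$. For the closing move, triangularity gives $[\bLam][P]=[P'][\bLam]$ and $[\bLam][N]=[N'][\bLam]$.
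\end{proof}

\begin{proposition}\label{p:symbol}
On $\tilde V_K^0$ we have $\displaystyle\sum_kd\log\xi_k\wedge d\log\zeta_k=d\log\ell\wedge dp$.
\end{proposition}

\begin{proof}
By \eqref{eq:fixed}, the full sequence of moves returns to $(P,N)$. Lemma \ref{l:lift} then shows that a lift of $X$ commutes with the lift $[N][P]^{-1}$ of $T$. Conjugate both by a lift of the diagonalizing matrix. We find that lifts of $\xi=\diag(\xi_k)$ and $\theta=\diag(\zeta_k/\mu)$ commute, that is, $(\xi|\theta)=(\theta|\xi)$. On diagonal matrices the cocycle is antisymmetric, so
\[
0=(\xi|\theta)=\sum_kd\log\xi_k\wedge(d\log\zeta_k-dp).
\]
Finally, $\sum_k d\log\xi_k=d\log\ell$ by \eqref{eq:eigen}.
\end{proof}

\subsection{The function $\tau$}
On the open set where $\zeta_1\neq1$, put
\[
D=\frac{(1-\xi_2)\cdots(1-\xi_n)}{1-\zeta_1},\qquad\tau=\lambda^{-1}\mu^{1-m}D.
\]

\begin{proposition}\label{p:tau}
On this set, $dx\wedge dp=dt\wedge d\log\tau$.
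\end{proposition}

\begin{proof}
Let $\xi,\zeta$ be non-vanishing functions with $(1-\xi)(1-\zeta)=1-e^t$. Then
\[
dt=\frac{(1-\zeta)\,d\xi+(1-\xi)\,d\zeta}{\xi+\zeta-\xi\zeta}.
\]
Substituting this expression shows that
\[
d\log\xi\wedge d\log\zeta=d\log\frac{\xi}{\zeta(1-\xi)}\wedge dt\quad\text{if }\xi\neq1,\qquad
d\log\xi\wedge d\log\zeta=d\log\frac{\xi(1-\zeta)}{\zeta}\wedge dt\quad\text{if }\zeta\neq1.
\]
Apply the first identity for $k\ge2$ and the second for $k=1$, and add. By Proposition \ref{p:symbol} and \eqref{eq:eigen},
\[
d\log\ell\wedge dp=d\log\frac{\ell}{\mu^nD}\wedge dt.
\]
Since $\log\ell=x+wp-mt$ and $w-n=2m-1$, this reads
\[
dx\wedge dp+m\,dp\wedge dt=\big(dx+(2m-1)\,dp-d\log D\big)\wedge dt,
\]
which is the claim.
\end{proof}

\section{From the Burau matrix to the Alexander polynomial}\label{sec:alex}

In this section we evaluate $\tau$ along $x=0$ and prove Theorems \ref{t:form} and \ref{t:main}.

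\subsection{The Burau matrix}
Let $\psi_k$ and $\psi_k'$ agree with the identity matrix except for the blocks
\[
\begin{pmatrix}1-\mu&\mu\\1&0\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}1-\mu^{-1}&1\\\mu^{-1}&0\end{pmatrix},
\]
respectively, in rows and columns $k,k+1$. Note that $\psi_kJ=J=J\psi_k'$. Let $\Psi$ be the product of the matrices $\psi_k^{\pm1}$ given by the letters of $\beta$, with the first letter on the right. This is the Burau matrix of the reversed word, whose closure is $K$ with the opposite orientation.

The matrix $\Psi$ fixes $(1,\dots,1)^T$. Let $\bar\Psi$ be the induced map on the quotient by this vector. Burau's formula \cite{Bur}, in the normalized form of \cite[Theorem 3.13]{KT}, states that
\begin{equation}\label{eq:burau}
\det(I-\bar\Psi)=\mu^m\,\frac{1-\mu^n}{1-\mu}\,\Delta^{\rm sym}_K(\mu),
\end{equation}
where $\Delta_K^{\rm sym}$ is the Alexander polynomial with $\Delta_K^{\rm sym}(\mu)=\Delta_K^{\rm sym}(\mu^{-1})$ and $\Delta_K^{\rm sym}(1)=1$.

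\begin{lemma}\label{l:burau}
We have $t(0,p)=0$, and at the point $(0,p)$ of $\tilde V_K^0$ the matrix $X$ is conjugate to $\Psi$.
\end{lemma}

\begin{proof}
Set $\lambda=Q=1$. For an invertible matrix $\Gamma=\diag(\gamma_1,\dots,\gamma_n)$, let $\ba_\Gamma$ be the unique values of the $a_{ij}$ for which $A=(1-\mu)\Gamma J\Gamma^{-1}$. In particular,
\[
a_{k,k+1}=(1-\mu)\frac{\gamma_k}{\gamma_{k+1}},\qquad a_{k+1,k}=(1-\mu^{-1})\frac{\gamma_{k+1}}{\gamma_k}.
\]
Let $\Gamma'$ be obtained from $\Gamma$ by replacing $(\gamma_k,\gamma_{k+1})$ with $(\gamma_{k+1}/\mu,\gamma_k)$. Comparing $2\times2$ blocks, we see that the matrices of the move $\sigma_k$ at $\ba_\Gamma$ are
\[
L=\Gamma'\psi_k\Gamma^{-1},\qquad R=\Gamma\psi_k'\Gamma'^{-1}.
\]
Hence $LAR=(1-\mu)\Gamma'J\Gamma'^{-1}$, and the move takes $\ba_\Gamma$ to $\ba_{\Gamma'}$. The move $\sigma_k^{-1}$ reverses this. The closing move takes $\ba_\Gamma$ to $\ba_{\bLam\Gamma}$, where now $\bLam=\diag(\mu^w,1,\dots,1)$.

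The full sequence of moves therefore takes $\ba_\Gamma$ to some $\ba_{\Gamma^*}$, with $X=\Gamma^*\Psi\Gamma^{-1}$. Here $\Gamma^*$ arises from $\Gamma$ by permuting the entries by an $n$-cycle and multiplying them by fixed powers of $\mu$. The exponents add up to $-w+w=0$. Going once around the cycle, we can thus choose the $\gamma_i$ to be integer powers of $\mu$ with $\Gamma^*=\Gamma$.

For this choice $XAY=A$ and $X=\Gamma\Psi\Gamma^{-1}$. Since $\Psi J=J$, also $XA=A=\hat A$. We have found a curve of augmentations with $x=t=0$, parametrized by $\mu$. At $\mu=1$ all $a_{ij}$ vanish, so the curve passes through $\epsilon_0$. As $\tilde V_K^0$ is a graph over the $(x,p)$-plane, this is its curve $x=0$.
\end{proof}

\subsection{Proofs of Theorems \ref{t:form} and \ref{t:main}}

\begin{proof}[Proof of Theorem \ref{t:form}]
Consider the point $(0,p)$, where $Q=1$. By Lemma \ref{l:burau}, $\xi_1=1$ and $\xi_2,\dots,\xi_n$ are the eigenvalues of $\bar\Psi$. By \eqref{eq:eigen}, $\zeta_k=1$ for $k\geq2$, and hence $\zeta_1=\mu^n$. This differs from $1$ for small $p\ne0$. So Proposition \ref{p:tau} applies, and \eqref{eq:burau} gives
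\begin{equation}\label{eq:tau}
\tau(0,p)=\mu^{1-m}\,\frac{\det(I-\bar\Psi)}{1-\mu^n}=\frac{\mu\,\Delta_K^{\rm sym}(\mu)}{1-\mu}.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
At a point $(0,p)$ with $p\ne0$ we have $\partial_pt=0$, so Theorem \ref{t:form} says that
\[
\partial_xt\cdot\partial_p\log\tau=1.
\]
If a holomorphic function $G$ vanishes on $V_K^0$, then $\partial_xG+\partial_tG\cdot\partial_xt=0$ there. Consequently,
\begin{equation}\label{eq:G}
\partial_tG=-\partial_xG\cdot\partial_p\log\frac{\Delta_K(e^p)}{1-e^p}\qquad\text{along }x=t=0.
\end{equation}
By Lemma \ref{l:F}, this applies to $G=F_K$ and to $G=\Aug_K$. Since $\partial_tF_K\neq0$, it shows that $\partial_xF_K\neq0$ for small $p\ne0$. Dividing and integrating gives \eqref{eq:mainF}. If the Laurent polynomial $\partial_x\Aug_K|_{x=t=0}$ is not identically zero, we can divide by it as well, and we get \eqref{eq:mainAug}.
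\end{proof}

\subsection{Other choices of coefficients}\label{ssec:choices}
In the basis of Theorem \ref{t:EENS}, equation \eqref{eq:tau} shows that Theorem \ref{t:main} holds with $\Delta_K=\mu\Delta_K^{\rm sym}$. The changes of capping disks and of meridian allowed in \cite{DE} have the form
\[
x'=x+lt,\qquad p'=p+kx+jt,\qquad j,k,l\in\mathbb Z.
\]
They preserve the plane $dt=0$, and they preserve the curve $x=t=0$ together with its parameter $p$. Moreover,
\[
dx'\wedge dp'=dx\wedge dp+dt\wedge\big(l\,dp+(kl-j)\,dx\big).
\]
So Theorem \ref{t:form} holds in the new basis with $\tau$ replaced by $\lambda^{kl-j}\mu^l\tau$. Section \ref{sec:local} is unaffected, and Theorem \ref{t:main} follows as before, with $\Delta_K=\mu^{l+1}\Delta_K^{\rm sym}$.

\section{Examples}\label{sec:ex}

\subsection{The unknot}
For $n=1$ we have $X=\lambda$ and $\Aug_K=Q-\lambda-\mu+\lambda\mu$. Along $x=t=0$,
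\[
-\frac{\partial_t\Aug_K}{\partial_x\Aug_K}=\frac1{1-\mu}=\partial_p\log\frac{\mu}{1-\mu}.
\]
Substituting $(\lambda Q,\mu Q)$ for $(\lambda,\mu)$ and dividing by $Q$ gives $1-\lambda-\mu+\lambda\mu Q$, which is the normalization used in \cite{DE}.

\subsection{The trefoil}
The right-handed trefoil has augmentation polynomial (see \cite[Section 5]{Ng14})
\[
(Q^3-\mu Q^2)+(-Q^3+\mu Q^2-2\mu^2Q+2\mu^2Q^2+\mu^3Q-\mu^4Q)\lambda+(\mu^4-\mu^3)\lambda^2.
\]
Along $x=t=0$ its derivatives in $x$ and $t$ are $(\mu-1)(1+\mu^3)$ and $\mu^2(2-\mu)(1+\mu)$. Therefore
\[
-\frac{\partial_t\Aug_K}{\partial_x\Aug_K}=\frac{\mu^2(2-\mu)}{(1-\mu)(1-\mu+\mu^2)}=\partial_p\log\frac{1-\mu+\mu^2}{1-\mu},
\]
in agreement with \eqref{eq:tau}, including the power of $\mu$.

\end{document}
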